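\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\POmega}{\mathrm{P\Omega}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\oA}{\overline{A}}
\newcommand{\wS}{\widetilde{S}}

\begin{document}

\title[The H\'ethelyi--K\"ulshammer bound for principal blocks]
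{A short proof of the H\'ethelyi--K\"ulshammer bound for principal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hung and Schaeffer Fry
\cite{HSF} that a principal $p$-block of positive defect has at least
$2\sqrt{p-1}$ irreducible characters. Like the original proof, it
uses the classification of finite simple groups and Mar\'oti's bound
\cite{Maroti} on the class number. The groups of Lie type in
non-defining characteristic, however, are handled by applying
classical block theory to the centralizers of a few elements of order
$p$. No Deligne--Lusztig theory is needed, and neither are the
inductive Alperin--McKay conditions or Alperin's weight conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ whose order has a large prime divisor $p$ must
have many conjugacy classes. The sharp form of this statement,
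$k(G)\geq 2\sqrt{p-1}$, goes back to Brauer \cite{Brauer} when
$p^2\nmid |G|$. It is due to H\'ethelyi and K\"ulshammer \cite{HK}
for solvable groups and to Mar\'oti \cite{Maroti} in general.

H\'ethelyi and K\"ulshammer suggested that the same bound might hold
for the number $k(B)$ of ordinary irreducible characters in a
$p$-block $B$ of positive defect. Hung and Schaeffer Fry established
this for the principal block $B_0(G)$. Our purpose is to give a
simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{HSF}}]\label{thm:main}
If a prime $p$ divides the order of a finite group $G$, then
$k(B_0(G))\geq 2\sqrt{p-1}$.
\end{theorem}

The proof in \cite{HSF} uses the inductive Alperin--McKay conditions
for cyclic blocks, together with the corresponding reduction theorem,
and the classification of principal blocks with few characters. Its
largest part concerns groups of Lie type, and rests on unipotent
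blocks, $e$-Harish-Chandra theory and the action of automorphisms on
Lusztig series. The refinements in \cite{HSV,MMSV} also depend on the
character theory of these groups. Two further routes have appeared
recently. Fan \cite{Fan} obtains the bound for all blocks of positive
defect, by a reduction to quasisimple groups and a study of their
blocks. Also, by Hung, Sambale and Tiep \cite{HST},
Theorem~\ref{thm:main} follows from known class number bounds and the
blockwise Alperin weight conjecture, for which the preprint
\cite{OpenAI} gives a proof through covers of curves in mixed
characteristic.

We keep two of the inputs of \cite{HSF}: the classification of finite
simple groups, and Mar\'oti's theorem, which is applied once, to a
group with a normal elementary abelian Sylow $p$-subgroup. Beyond
these we need only classical block theory and standard structural
data on simple groups. The problem is reduced to the following
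statement.

\begin{theorem}\label{thm:simple}
Let $p\geq 7$ be a prime dividing the order of a non-abelian simple
group $S$, and let $S\leq A\leq\Aut(S)$ with $p\nmid |A/S|$. Put
$\oA:=A/S\bC_A(P)$, where $P\in\Syl_p(S)$, and let $n$ be the number
of $A$-orbits on $\Irr(B_0(S))$. Then
\begin{enumerate}[\rm(i)]
\item $k(B_0(A))\geq 2\sqrt{p-1}$;
\item $k(\oA)\,n^2\geq 4(p-1)$.
\end{enumerate}
\end{theorem}

Here $S\bC_A(P)$ is normal in $A$ by the Frattini argument. Because
of the factor $k(\oA)$, part (ii) also holds when $P$ is cyclic, a
case which has to be excluded from \cite[Theorem 1.2(ii)]{HSF}. This
is why we can do without the Alperin--McKay conditions. (Another
classification-free treatment of that case is given in \cite{MMSV}.)

For non-cyclic $P$, we show that it is essentially enough to find $p$
characters in $B_0(S)$, or about $p/2$ if one nontrivial character
extends to $B_0(A)$. Nothing has to be known about the remaining
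characters, so they can be counted by Brauer's formula without being
constructed. In a typical classical group there is an element of
order $p$ whose nontrivial powers lie in $(p-1)/d$ classes, and whose
centralizer has a quotient with cyclic Sylow $p$-subgroups and
inertial index $d$. This one element accounts for $p-1$ characters.

Several ideas come from earlier work. The outline of the reduction,
and the device of playing the characters of $\oA$ against the lengths
of the $A$-orbits, are from \cite{HSF}. Brauer's formula is a
familiar tool for lower bounds on $k(B)$, see for instance
\cite{HST,Fan}. The count of orbits by multisets in
Section~\ref{sec:proof} goes back at least to Foulser \cite{Foulser},
and is used in \cite{Maroti,HSF}.

Section~\ref{sec:prelim} deals with the primes $p\leq5$, gives a
numerical criterion for Theorem~\ref{thm:simple}, and settles the
cyclic case. The criterion is checked for alternating and sporadic
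groups in Section~\ref{sec:alt}, and for groups of Lie type in
Sections~\ref{sec:lie}--\ref{sec:exceptional}.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.


\section{Some preliminary observations}\label{sec:prelim}

\subsection{Principal blocks}
We write $l(B)$ for the number of irreducible Brauer characters in a
block $B$. Let $P\in\Syl_p(G)$ and $N\trianglelefteq G$. The
following facts are standard.

\begin{enumerate}[(B1)]
\item (Brauer's formula.) We have
\[
k(B_0(G))=\sum_u l(B_0(\bC_G(u))),
\]
where $u$ runs over representatives of the classes of $p$-elements of
$G$, including $1$. Moreover, $l(B_0(G))=1$ if and only if $G$ has a
normal $p$-complement \cite[5.12, 6.7, 6.13]{Navarro}. In particular,
if $G$ is perfect and $p\mid |G|$, then the term with $u=1$ is at
least $2$.

\item The irreducible characters of $B_0(G/N)$ inflate to characters
of $B_0(G)$, and give all of them if $p\nmid |N|$. Each irreducible
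character of $B_0(N)$ lies under one of $B_0(G)$, and each one of
$B_0(G)$ lies over one of $B_0(N)$. This holds for both ordinary and
Brauer characters \cite[Chapter 9]{Navarro}.

\item If $P\bC_G(P)\leq N$, then every irreducible character of $G$
lying over one in $B_0(N)$ belongs to $B_0(G)$
\cite[9.19, 9.20]{Navarro}.

\item Suppose that $P$ is cyclic and $x\in P$ has order $p$. The
inertial index $e:=|\bN_G(\langle x\rangle):\bC_G(x)|$ divides $p-1$,
and
\[
l(B_0(G))=e,\qquad k(B_0(G))=e+(|P|-1)/e.
\]
The block has a planar embedded Brauer tree with $e$ non-exceptional
vertices; see \cite{Dade} and \cite[Chapter VII]{Feit}.
\end{enumerate}

\begin{lemma}\label{lem:abelian}
Let $X$ be a finite group with an abelian Sylow $p$-subgroup $P$, and
let $E:=\bN_X(P)/\bC_X(P)$. If $E\neq1$, then $l(B_0(X))\geq2$. If
$[P,E]$ is cyclic, then $l(B_0(X))\geq|E|$.
\end{lemma}

\begin{proof}
We may assume $E\neq 1$. Then $X$ has no normal $p$-complement, which
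gives the first claim. By the focal subgroup theorem, $[P,E]$ is a
Sylow $p$-subgroup of $Y:=\bO^p(X)$. The $p'$-group $E$ acts
faithfully on $[P,E]$, and its elements are induced by $p'$-elements
of $X$, which lie in $Y$. So if $[P,E]$ is cyclic, (B4) gives
$|E|\leq l(B_0(Y))<p$. The $p$-group $X/Y$ therefore fixes each
irreducible Brauer character of $B_0(Y)$, and
$l(B_0(X))\geq l(B_0(Y))$ by (B2).
\end{proof}

\subsection{Small primes}
Principal blocks with at most three characters are understood, see
\cite{KS}, but what we need has a direct proof.

\begin{lemma}\label{lem:small}
Theorem~\ref{thm:main} holds for $p\leq5$.
\end{lemma}

\begin{proof}
If $G$ has a normal $p$-complement, then
$k(B_0(G))=k(P)\geq p\geq 2\sqrt{p-1}$. Otherwise $k(B_0(G))\geq3$ by
(B1), and it remains to exclude that $p=5$ and
$\Irr(B_0(G))=\{1_G,\chi,\psi\}$.

In that case (B1) shows that the nontrivial $5$-elements $u$ form a
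single class and that $\bC_G(u)$ has a normal $5$-complement. Thus
$1,\chi(u),\psi(u)$ are rational integers, and they are the
generalized decomposition numbers of the block at $u$. The
orthogonality relations \cite[5.13, 3.7]{Navarro} give
\[
1+\chi(u)^2+\psi(u)^2=|\bC_G(u)|_5,\qquad
1+\chi(1)\chi(u)+\psi(1)\psi(u)=0.
\]
Read modulo $4$, the first equation says that $\chi(u)$ and $\psi(u)$
are even. This contradicts the second.
\end{proof}

\subsection{A criterion for almost simple groups}
From here to the end of Section~\ref{sec:exceptional} we use the
notation and hypotheses of Theorem~\ref{thm:simple}. Consider the
following condition.

\begin{enumerate}
\item[$(*)$] $A$ acts on a set $\Delta$ of size divisible by $p$, the
group $S$ is transitive on $\Delta$, and $S$ and $A$ have the same
orbits on $\Delta\times\Delta$.
\end{enumerate}

\begin{lemma}\label{lem:criterion}
Let $a=1$, or let $a=2$ and assume $(*)$. Then
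Theorem~\ref{thm:simple} holds for $A$ provided that
\begin{equation}\label{eq:criterion}
a\,\bigl(k(B_0(S))-a\bigr)\,\frac{k(\oA)}{|\oA|}>p-2.
\end{equation}
\end{lemma}

\begin{proof}
We first recall why each $x\in\bC_A(P)$ fixes each
$\theta\in\Irr(B_0(S))$, a fact due to Alperin \cite{Alperin}. Let
$X:=S\langle x\rangle$ and take $\chi\in\Irr(B_0(X))$ over $\theta$.
The class $x^X$ has size prime to $p$, and $|x^X|\chi(x)/\chi(1)$ is
congruent to $|x^X|$ modulo a prime ideal over $p$. So
$\chi(x)\neq0$. As $\chi$ is induced from the inertia group of
$\theta$, which is normal in $X$, that group contains $x$. Hence the
$A$-orbits on $\Irr(B_0(S))$ have length at most $|\oA|$.

Next, $B_0(A)$ contains $a$ characters whose restrictions to $S$ are
irreducible and distinct. One of them is $1_A$. Assume $(*)$, and let
$\pi$ be the permutation character. Since $[\pi,\pi]=[\pi_S,\pi_S]$,
distinct irreducible constituents of $\pi$ restrict to distinct
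irreducible characters of $S$. If $1_A$ were the only constituent in
$B_0(A)$, then the permutation module $\overline{\FF}_p\Delta$ would
have a trivial direct summand. This is impossible: its fixed vectors
are the multiples of $\sum_{\delta\in\Delta}\delta$, and every
invariant linear form vanishes on them because $p$ divides
$|\Delta|$.

Put $c:=k(\oA)$. Multiplying these $a$ characters by the members of
$\Irr(\oA)$ gives $ac$ distinct irreducible characters, by
Gallagher's theorem, and they lie in $B_0(A)$ by (B3). Each of the
other $n-a$ orbits on $\Irr(B_0(S))$ lies under a further character
of $B_0(A)$. Now $n-a\geq(k(B_0(S))-a)/|\oA|$, so
\eqref{eq:criterion} shows that the integer $ac(n-a)$ is at least
$p-1$. Therefore
\[
k(B_0(A))\geq ac+(n-a)\geq2\sqrt{p-1}
\]
and $cn^2\geq4ac(n-a)\geq4(p-1)$.
\end{proof}

\subsection{Cyclic Sylow subgroups}

\begin{lemma}\label{lem:cyclic}
Theorem~\ref{thm:simple} holds if $P$ is cyclic.
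\end{lemma}

\begin{proof}
Part (i) follows from (B4) applied to $A$. By the Frattini argument
$\oA$ is a section of $\Aut(P)$, so it is abelian, say of order $c$.
The group $A$ acts on the Brauer tree of $B_0(S)$. It preserves the
cyclic order of the edges around the vertices and fixes the leaf
$1_S$, so it fixes every vertex. Thus it fixes the $e$
non-exceptional characters, where $e$ is the inertial index of $S$.
The other $(|P|-1)/e$ characters lie in orbits of length at most $c$,
as shown in the previous proof. Hence
$n\geq e+(p-1)/(ec)\geq2\sqrt{(p-1)/c}$, which is (ii).
\end{proof}

In Sections~\ref{sec:alt}--\ref{sec:exceptional} we therefore assume
that $P$ is not cyclic.


\section{Alternating and sporadic groups}\label{sec:alt}

For these groups and the Tits group we have $|\oA|\leq2$, since
$p\geq7$ excludes $\Al_6$. By Lemma~\ref{lem:criterion} it suffices
to show that $k(B_0(S))\geq p$.

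Let $S=\Al_m$. Then $w:=\lfloor m/p\rfloor\geq2$, and $k(B_0(\Sy_m))$
is the number of $p$-tuples of partitions of total size $w$
\cite[Proposition 11.4]{Olsson}. This is at least
$\binom{p+w-1}{w}\geq\binom{p+1}{2}$. By (B2),
$k(B_0(S))\geq p(p+1)/4\geq p$.

Among the sporadic groups and the Tits group, $p^2$ divides $|S|$
only in ten cases: $He$, $O'N$, $Co_1$, $Fi_{24}'$, $Th$, $B$ and $M$
with $p=7$; $J_4$ and $M$ with $p=11$; and $M$ with $p=13$. In each
of them $k(B_0(S))\geq p$, by the known block distribution of the
ordinary characters \cite{Atlas,CTblLib}.


\section{Groups of Lie type: outer automorphisms}\label{sec:lie}

Let $S$ be of Lie type over $\FF_q$. Its group of inner and diagonal
automorphisms is $\wS=\bG^F$, where $\bG$ is a simple algebraic group
of adjoint type and $F$ is a Steinberg endomorphism. The quotient
$\Aut(S)/\wS$ is abelian unless $S=\POmega_8^+(q)$, when it is the
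direct product of a cyclic group and $\Sy_3$
\cite[Theorem 2.5.12]{GLS}.

\subsection{Defining characteristic}
Suppose that $p\mid q$. Let $r$ be the rank of $\bG$, and let
$z:=|\wS/S|\leq r+1$. Since $S\neq\PSL_2(p)$, we have $q^r\geq p^2$.
By a theorem of Steinberg, the simply connected version of $S$, whose
center has order $z$, has $q^r$ semisimple classes. So
$k(S)\geq q^r/z+1$. Only the Steinberg character lies outside
$B_0(S)$ \cite{Humphreys}, whence $k(B_0(S))\geq q^r/z$.

Counting linear characters gives $k(\oA)/|\oA|\geq1/|\Out(S)'|$. If
$r\leq2$, then $|\Out(S)'|\leq z\leq3$, so the left side of
\eqref{eq:criterion} with $a=1$ is at least $(p^2-3)/9$. This exceeds
$p-2$ for $p\geq7$. If $r\geq3$, then
$z|\Out(S)'|\leq3(r+1)^2\leq p^{r-1}$, and the left side is at least
$p-1$. Thus Theorem~\ref{thm:simple} holds when $p\mid q$.

\subsection{Non-defining characteristic}
From now on $p\nmid q$.

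\begin{lemma}\label{lem:lie}
Theorem~\ref{thm:simple} holds for $A$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $S\neq\POmega_8^+(q)$ and $k(B_0(S))\geq p$;
\item $S\neq\POmega_8^+(q)$, $k(B_0(S))\geq2+(p-1)/2$, and $(*)$ holds;
\item $k(B_0(S))\geq2p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $P$ normalizes an $F$-stable maximal torus $\bT$ of $\bG$
\cite[II.5.19]{SS}, and $\wS=S\bT^F$ by the Lang--Steinberg theorem.
Let $T$ be the Hall $p'$-subgroup of $\bT^F$. By coprime action
$T=[T,P]\bC_T(P)$, and $[T,P]\leq S$. As $p\nmid|A/S|$, we obtain
$A\cap\wS\leq ST=S\bC_T(P)$, and so $A\cap\wS\leq S\bC_A(P)$.

Hence $\oA$ is a section of $\Aut(S)/\wS$, and it is abelian if
$S\neq\POmega_8^+(q)$. In all cases $k(\oA)/|\oA|\geq1/2$, because
the ratio $k(X)/|X|$ equals $1/2$ for $X=C_f\times\Sy_3$ and does not
decrease on passing to subgroups or quotients. Now apply
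Lemma~\ref{lem:criterion}.
\end{proof}


\section{Classical groups}\label{sec:classical}

Let $S=\Omega/\bZ(\Omega)$, where $\Omega$ is one of $\SL_m(q)$,
$\SU_m(q)$, $\Sp_m(q)$ or $\Omega_m^\epsilon(q)$. In the orthogonal
case $m\geq7$, and $q$ is odd if $m$ is. Let $U$ be the natural
module. For a non-degenerate subspace $U'$, we regard its full
isometry group $I(U')$ as a subgroup of $I(U)$. In the linear case,
read ``general linear group'' for ``isometry group'' and ``direct
sum'' for ``orthogonal sum''. See \cite[Chapters 2 and 4]{KL} for
background.

Define $D\leq\FF_p^\times$ to be $\langle q\rangle$ in the linear
case, $\langle-q\rangle$ in the unitary case, and
$\langle q,-1\rangle$ otherwise. Put $d:=|D|$, and let
$\zeta\in\overline{\FF}_q^{\,\times}$ have order $p$.

\begin{proposition}\label{prop:classical}
Theorem~\ref{thm:simple} holds for classical $S$, except possibly
when $S=\POmega_8^+(q)$ and $d=4$.
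\end{proposition}

\begin{proof}
Suppose first that $d=1$. Then $\Omega$ is linear or unitary, and
$m\geq3$ as $P$ is not cyclic. Take
$u:=\mathrm{diag}(\zeta,\zeta,\zeta^{-2},1,\dots,1)\in\Omega$. Assume
that $u^i$ is conjugate to $\lambda u^j$, where
$\lambda\in\bZ(\Omega)$ and $1\leq i,j<p$. Then
$\lambda^p=\lambda^m=1$, so $\lambda=1$ if $p\nmid m$. If $p\mid m$,
then $1$ is the only eigenvalue of $u^i$ or $u^j$ of multiplicity
greater than $2$, and again $\lambda=1$. Comparing the repeated
eigenvalues now gives $i=j$. So $S$ has at least $p-1$ classes of
elements of order $p$, and Lemma~\ref{lem:lie}(a) applies by (B1).

Now let $d\geq2$. Then $p$ divides neither $|\bZ(\Omega)|$ nor
$|I(U):\Omega|$, and $k(B_0(S))=k(B_0(\Omega))$. Write
\[
U=U_1\perp\dots\perp U_w\perp U_0
\]
with $w$ maximal, where $U_1,\dots,U_w$ are isometric spaces of
dimension $d$. In the orthogonal case we require them to have the
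type $\eta=\pm1$ for which $q^{d/2}\equiv\eta\pmod p$. For $i\geq1$,
the group $I(U_i)$ has a cyclic maximal torus $T_i$ of order divisible
by $p$. This order is $q^d-1$ in the linear case, $q^d-(-1)^d$ in the
unitary case, and $q^{d/2}\pm1$ otherwise. The torus contains an
element $x_i$ of order $p$ with eigenvalues $\zeta^j$, $j\in D$, and
$x_i$ is conjugate in $I(U_i)$ to $x_i^j$ for all $j\in D$.

Put $U':=U_w\perp U_0$. By the maximality of $w$, either
$\dim U_0<d$, or $U_0$ is orthogonal of dimension $d$ and type
$-\eta$. The order formulas then give $|I(U')|_p=|T_w|_p$, so $I(U')$
has cyclic Sylow $p$-subgroups. In particular $w\geq2$. Consider
\[
u:=x_1x_2\cdots x_{w-1}\in\Omega .
\]
The eigenvalues of $u^i$ determine the coset $iD$, so the nontrivial
powers of $u$ lie in at least $(p-1)/d$ classes. Their common
centralizer $\bC_\Omega(u)$ acts on the fixed space $U'$ of $u$ as a
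group $X$ with
\[
Y:=\Omega\cap I(U')\leq X\leq I(U').
\]
Let $e$ be the inertial index of $X$. By (B2) and (B4) we have
$l(B_0(\bC_\Omega(u)))\geq e$, so (B1) gives
\begin{equation}\label{eq:classical}
k(B_0(S))\geq2+\frac{e}{d}\,(p-1).
\end{equation}

The inertial index of $I(U')$ is $d$, and $T_w\times I(U_0)$
centralizes $x_w$. Hence $d/e$ is at most the index of
$Y(T_w\times I(U_0))$ in $I(U')$. In the symplectic case $Y=I(U')$.
In the linear and unitary cases $YT_w=I(U')$, since $T_w$ contains
elements of every possible determinant. In the orthogonal case $YT_w$
is the subgroup of index $2$ defined by the determinant (by the
Dickson invariant if $q$ is even). If $U_0\neq0$, then $I(U_0)$
contains a reflection, which lies outside this subgroup. So $e=d$,
and Lemma~\ref{lem:lie}(a) applies, unless $U$ is orthogonal and
$U_0=0$. Note that for $S=\POmega_8^+(q)$ the condition $w\geq2$
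forces $d\in\{2,4\}$ and $U_0=0$.

Assume finally that $U$ is orthogonal and $U_0=0$, so that
$e\geq d/2$. If $d=2$, then $w\geq4$. The nontrivial powers of the
four elements $x_1\cdots x_j$, $1\leq j\leq4$, lie in at least
$2(p-1)$ classes, and Lemma~\ref{lem:lie}(c) applies. Let $d>2$ and
$S\neq\POmega_8^+(q)$. Then $A$ acts on the set $\Delta$ of singular
$1$-spaces of $U$, and both $S$ and $A$ have rank $3$ on it. We have
\[
|\Delta|=\frac{(q^{m/2}-\epsilon)(q^{m/2-1}+\epsilon)}{q-1}.
\]
This is divisible by $p$, because
$q^{m/2}\equiv\eta^w=\epsilon\pmod p$ and $p\nmid q-1$. So $(*)$
holds, and Lemma~\ref{lem:lie}(b) applies by \eqref{eq:classical}.
\end{proof}


\section{Groups of exceptional type}\label{sec:exceptional}

In this section $d$ is the order of $q$ modulo $p$, and $S$ is either
of exceptional type or is $\POmega_8^+(q)$ with $d=4$. The types
${}^2B_2$ and ${}^2G_2$ do not occur, since $P$ is not cyclic. For
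${}^2F_4(q)$ our convention is that $q$ is an odd power of $2$.

We use the Sylow theory of these groups, see \cite{BM,EM} or
\cite[Chapter 25]{MT}. It provides an elementary abelian subgroup
$V\leq P$ of rank $r\geq2$, namely the elements of order dividing $p$
in a Sylow torus, with the following properties.

\begin{enumerate}[(S1)]
\item Elements of $V$ which are conjugate in $S$ are conjugate under
$W:=\bN_S(V)/\bC_S(V)$.
\item $W$ is an irreducible complex reflection group of rank $r$, and
$V$ is a reduction modulo $p$ of its reflection representation.
\item Either $W$ is a Coxeter group of type $G_2$, $F_4$, $E_6$,
$E_7$, $E_8$ or $I_2(8)$, or $W$ is as in Table~\ref{table}. In the
second case $p\nmid|W|$, the group $P$ is abelian, $V=\Omega_1(P)$,
and $W\cong\bN_S(P)/\bC_S(P)$.
\end{enumerate}

The groups $W$ are listed in \cite[Tables 1 and 3]{BMM}. An entry
$h\times s$ in the column ``lines'' records $h$ lines in the
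reflection representation, each with pointwise stabilizer of order
$s$; see \cite[Chapter 6 and Appendix C]{OT}. Each such line is the
fixed space of its stabilizer. As $p\nmid|W|$, reduction modulo $p$
preserves the dimensions of fixed spaces of subgroups, so these lines
give distinct lines in $V$ with the same stabilizers. The last column
is the sum
\[
\rho:=\frac1{|W|}\sum hs^2\quad(r=2),\qquad
\rho:=\frac1{|W|}\sum 2hs\quad(r>2)
\]
over the entries in the row.

\begin{table}[ht]
\caption{The non-real groups $W$.}\label{table}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llcrlc}
\hline
type of $S$ : $d$ & $W$ & $r$ & $|W|$ & lines & $\rho$\\
\hline
${}^3D_4:3,6$ & $G_4$ & 2 & 24 & $4\times3$ & $3/2$\\
$F_4:3,6$;\ $E_6:6$;\ ${}^2E_6:3$ & $G_5$ & 2 & 72 & $8\times3$ & $1$\\
${}^2F_4,F_4,E_6,{}^2E_6,E_7:4$ & $G_8$ & 2 & 96 & $6\times4$ & $1$\\
${}^2F_4:2$ & $G_{12}$ & 2 & 48 & $12\times2$ & $1$\\
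$E_6:3$;\ ${}^2E_6:6$ & $G_{25}$ & 3 & 648 & $9\times24$, $12\times9$ & $1$\\
$E_7:3,6$ & $G_{26}$ & 3 & 1296 & $9\times24$, $12\times18$, $36\times6$ & $1$\\
\hline
$E_8:8$ & $G_9$ & 2 & 192 & $6\times4$, $12\times2$ & $3/4$\\
$E_8:12$ & $G_{10}$ & 2 & 288 & $6\times4$, $8\times3$ & $7/12$\\
$E_8:5,10$ & $G_{16}$ & 2 & 600 & $12\times5$ & $1/2$\\
$E_8:4$ & $G_{31}$ & 4 & 46080 & $60\times192$ & $1/2$\\
$E_8:3,6$ & $G_{32}$ & 4 & 155520 & $40\times648$, $360\times72$ & $2/3$\\
\hline
$D_4:4$ & $G(4,2,2)$ & 2 & 16 & $6\times2$ & $3/2$\\
\hline
\end{tabular}
\end{table}

\begin{proposition}\label{prop:exceptional}
Theorem~\ref{thm:simple} holds for the groups $S$ of this section.
\end{proposition}

\begin{proof}
Suppose that $W$ is one of the Coxeter groups in (S3). Its invariant
quadratic form stays non-degenerate modulo $p\geq7$. As $r\geq2$, the
form takes every nonzero value on $V$. By (S1), $S$ has at least
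$p-1$ classes of elements of order $p$, and Lemma~\ref{lem:lie}(a)
applies.

Now let $W$ be as in Table~\ref{table}. The class of $u\in V$ meets
$V$ in $|W:W_u|$ elements, where $W_u$ is the stabilizer of $u$. So
(B1) yields
\begin{equation}\label{eq:exceptional}
k(B_0(S))\geq2+\frac1{|W|}\sum_{1\neq u\in V}|W_u|\;l(B_0(\bC_S(u))).
\end{equation}
Apply Lemma~\ref{lem:abelian} to $X=\bC_S(u)$, for which $E=W_u$. It
gives $l(B_0(X))\geq2$ whenever $W_u\neq1$. If $r=2$, it gives
$l(B_0(X))\geq|W_u|$, because $P=\bC_P(W_u)\times[P,W_u]$ has rank
$2$ and the first factor contains $u$. The lines in the table
therefore contribute at least $\rho(p-1)$ to the right side of
\eqref{eq:exceptional}, and
\[
k(B_0(S))\geq2+\rho\,(p-1).
\]

In the first six rows $\rho\geq1$, and Lemma~\ref{lem:lie}(a)
applies.

If $S=E_8(q)$, then $\rho\geq1/2$. Let $\Delta$ be the set of Borel
subgroups of $S$. A Borel subgroup $B$ has order $q^{120}(q-1)^8$,
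which is prime to $p$, so $p$ divides $|\Delta|$. The group $A$ is
generated by $S$ and a field automorphism, which normalizes the
standard $B$ and fixes each double coset in the Bruhat decomposition.
Hence $(*)$ holds, and Lemma~\ref{lem:lie}(b) applies.

If $S=\POmega_8^+(q)$, then $4\mid p-1$, so $p\geq13$. The other
$p-5$ lines of $V$ contribute at least $(p-5)(p-1)/16\geq(p-1)/2$ to
\eqref{eq:exceptional}. Thus $k(B_0(S))\geq2p$, and
Lemma~\ref{lem:lie}(c) applies.
\end{proof}

By the classification of finite simple groups, this finishes the
proof of Theorem~\ref{thm:simple}.


\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:small} we may assume $p\geq7$. We use induction on
$|G|$. By (B2), we may assume that every proper quotient of $G$ has
order prime to $p$. Then $\bO_{p'}(G)=1$, and a minimal normal
subgroup $N$ contains a Sylow $p$-subgroup $P$ of $G$.

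If $N$ is abelian, then $N=P=\bC_G(P)$. By (B3) all irreducible
characters of $G$ lie in $B_0(G)$, and
$k(B_0(G))=k(G)\geq2\sqrt{p-1}$ by Mar\'oti's theorem \cite{Maroti}.

Otherwise $N=S_1\times\dots\times S_t$, where the $S_i$ are
non-abelian simple groups permuted transitively by $G$. Put
$H:=\bN_G(S_1)$ and $A:=H/\bC_G(S_1)$. Then $A$ satisfies the
hypotheses of Theorem~\ref{thm:simple}, with $S=S_1$ and Sylow
subgroup $P\cap S_1$. Let $\oA$ and $n\geq2$ be as in that theorem.
If $t=1$, then $\bC_G(N)\leq\bO_{p'}(G)=1$, so $G=A$ and part (i)
applies. Assume that $t\geq2$.

We first count characters with $N$ in their kernel. The subgroup
$M:=N\bC_G(P)$ is normal in $G$ by the Frattini argument, and
$\Irr(G/M)\subseteq\Irr(B_0(G))$ by (B3). Since $\bC_G(P)$
centralizes $P\cap S_1\neq1$, we have $M\leq H$, and $\oA$ is a
quotient of $H/M$. As $|G:H|=t$, it follows that
\[
k(G/M)\geq k(H/M)/t\geq k(\oA)/t.
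\]

By (B2), each $G$-orbit of nontrivial characters
$\theta=\theta_1\times\dots\times\theta_t$ with
$\theta_i\in\Irr(B_0(S_i))$ gives a further character of $B_0(G)$.
Conjugating $S_i$ onto $S_1$ by an element of $G$ turns $\theta_i$
into a character of $B_0(S_1)$, whose $A$-orbit does not depend on
the element chosen. The resulting multiset of $t$ orbits depends only
on the $G$-orbit of $\theta$, and every multiset occurs. There are
$n+(t-1)\binom n2$ multisets with at most two distinct members. So
the number of $G$-orbits of nontrivial $\theta$ is at least
\[
n-1+(t-1)\binom n2=\frac{tn^2}4+\frac{(n-2)(tn-2n+2)}4\geq\frac{tn^2}4 .
\]
Adding the two counts and using Theorem~\ref{thm:simple}(ii), we
conclude that
\[
k(B_0(G))\geq\frac{k(\oA)}t+\frac{tn^2}4\geq\sqrt{k(\oA)\,n^2}\geq2\sqrt{p-1}.
\]
This proves Theorem~\ref{thm:main}. \qed


\end{document}
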